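\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\Leb{\mathcal{L}}
\newcommand\ri{\mathrm{i}}

\begin{document}

\title{Dimension conservation for self-similar sets via sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a plane self-similar set of dimension $s>1$ with dense rotations. Assuming the open set condition, Falconer and Jin proved that in every direction outside a set of Hausdorff dimension $0$, and for every $\epsilon>0$, the lines meeting $K$ in dimension at least $s-1-\epsilon$ form a set of positive measure. We give a short self-contained proof, in which the translates of a single set take the place of their random subsets. The main tools are the theorems of Fubini, Plancherel, Frostman and Weyl. No separation condition is needed, and a further density argument removes the $\epsilon$.
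\end{abstract}

\maketitle

\section{Introduction}

The basic facts about line sections of plane fractals go back to Marstrand \cite{Mar}. Identify $\R^2$ with $\C$, put $\langle z,w\rangle=\mathrm{Re}\,z\overline{w}$, and for $\omega$ in the unit circle $\T$ let $\pi_\omega z=\langle z,\omega\rangle$ be the projection in direction $\omega$. Write $\Leb$ for Lebesgue measure on $\R$. If $K\subset\C$ is compact and $s=\dim_H K>1$, then for every $\omega$
\begin{equation}\label{upper}
\dim_H (K\cap\pi_\omega^{-1}x)\le s-1\quad\text{for $\Leb$-almost all } x,
\end{equation}
see \cite[Theorem 7.7]{Mat}, while for almost every $\omega$
\begin{equation}\label{weak}
\Leb\big\{x:\dim_H (K\cap\pi_\omega^{-1}x)\ge s-1-\epsilon\big\}>0\quad\text{for all }\epsilon\in(0,s-1).
\end{equation}
Property \eqref{weak} is a weak form of Furstenberg's \emph{dimension conservation} \cite{Fur}. For self-similar sets one expects very few directions to violate it.

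Consider an \emph{iterated function system} (IFS) of similarities
\begin{equation}\label{ifs}
\mathcal I=\{f_i(z)=\lambda_iz+b_i\}_{i=1}^m,\qquad 0<|\lambda_i|<1.
\end{equation}
Its \emph{attractor} is the non-empty compact set $K$ with $K=\bigcup_i f_i(K)$, and the \emph{strong separation condition} (SSC) says that the sets $f_i(K)$ are disjoint. The IFS is \emph{homogeneous} if the $\lambda_i$ are all equal. It has \emph{dense rotations} if the numbers $\lambda_i/|\lambda_i|$ generate a dense subgroup of $\T$, equivalently if $\arg\lambda_i\notin\pi\mathbb{Q}$ for some $i$.

The main theorem of Falconer and Jin \cite[Theorem 4.8]{FJ} states that, for an IFS with dense rotations satisfying the open set condition, \eqref{weak} holds for all $\omega$ outside a set of Hausdorff dimension $0$. They test the sections of $K$ against random subsets. To show that these subsets have projections of positive length, they extend a theorem of Shmerkin and Solomyak \cite{SS} to a class of random measures, which in turn requires the ergodic-theoretic projection machinery of \cite{FJ14,HS}. Later work reaches all directions under extra hypotheses. Rapaport \cite{Ra20} treats homogeneous systems with SSC whose multiplier avoids a set of dimension $0$. Jin and Sahlsten treat rotations satisfying a Diophantine condition when $s$ is large enough \cite{JS2}, as well as dense rotations in $\R^d$ for $d\ge3$ \cite{JS1}. These results do not cover all the sets in \cite[Theorem 4.8]{FJ}.

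Here we prove the theorem of Falconer and Jin from first principles and without the open set condition (Theorem \ref{main}). The same estimates show that \eqref{weak} holds with $\epsilon=0$, again outside a set of directions of dimension $0$ (Theorem \ref{sharp}). For plane sets with dense rotations this answers the first question in \cite[Section 5]{FJ}.

The argument rests on one observation. The points of a homogeneous self-similar set are sums $\sum_n\lambda^na_n$. Sharing out the places $n$ between two summands writes the set as $A+B$, where $\dim_H A$ is just above $1$ and $B$ has the remaining dimension. If $\pi_\omega A$ has positive length, then by Fubini's theorem many lines meet a positive proportion of the translates $A+b$, $b\in B$. The section by such a line has dimension at least $\dim_HB$, because $b$ is a Lipschitz function of $a+b$. So no random measures are needed, and only the projections of the fixed set $A$ have to be examined.

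This is made precise in Section \ref{sec2}. Section \ref{sec3} proves the required projection theorem, and Section \ref{sec4} combines the two. The idea of probing sections with subsets of dimension just above $1$ is that of \cite{FJ}. The positivity of $\Leb(\pi_\omega A)$ outside a set of dimension $0$ is due to Shmerkin and Solomyak \cite{SS}. We reprove it by shortening their scheme, which comes from \cite{Sh14} and splits a measure into one convolution factor with projections of full dimension and another with Fourier decay. The sources of the individual steps are given where they occur.

\section{Estimates for dimensions of sections using translates}\label{sec2}

We write $|F|$ for the diameter of a set $F$. A Borel probability measure $\nu$ is \emph{$\alpha$-Frostman with constant $c$} if $\nu(F)\le c|F|^\alpha$ for all Borel sets $F$. In that case $\nu(F)>0$ implies $\dim_HF\ge\alpha$. Conversely, by Frostman's lemma \cite[Theorem 8.8]{Mat}, a Borel set of positive Hausdorff dimension carries an $\alpha$-Frostman measure for some $\alpha>0$.

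For compact $F\subset\C$ and $t>0$ put
\[
W_t(F,\omega)=\big\{x\in\R:\dim_H(F\cap\pi_\omega^{-1}x)\ge t\big\}\subset\pi_\omega F.
\]
This is a Borel set, since each Hausdorff content of $F\cap\pi_\omega^{-1}x$ is upper semicontinuous in $x$. Likewise $\Leb(\pi_\omega F)$ is upper semicontinuous in $\omega$.

\begin{proposition}\label{sumset}
Let $A,B\subset\C$ be compact. Suppose that $a+b\mapsto b$ is a well-defined Lipschitz map from $A+B$ to $B$, and that $B$ carries a $t$-Frostman measure $\nu$. Then
\[
\Leb\big(W_t(A+B,\omega)\big)\ge\Leb(\pi_\omega A)\quad\text{for all }\omega\in\T.
\]
\end{proposition}

\begin{proof}
The Lipschitz map sends the section $(A+B)\cap\pi_\omega^{-1}x$ onto the compact set
\[
B_x=\{b\in B:x\in\pi_\omega(A+b)\},
\]
so $x\in W_t(A+B,\omega)$ whenever $\nu(B_x)>0$. As $\nu(B_x)\le1$, Fubini's theorem gives
\[
\Leb\big(W_t(A+B,\omega)\big)\ge\int\nu(B_x)\,dx=\int\Leb\big(\pi_\omega(A+b)\big)\,d\nu(b)=\Leb(\pi_\omega A).\qedhere
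\]
\end{proof}

\section{Projections of sums of self-similar sets}\label{sec3}

Let $\lambda\in\C$ with $0<r:=|\lambda|<1$, and let $D\subset\C$ be a finite set of \emph{digits}. The attractor of $\{z\mapsto\lambda z+a\}_{a\in D}$ is
\[
K(\lambda,D)=\Big\{\sum_{n=0}^\infty\lambda^na_n:a_n\in D\Big\}.
\]
Let $\mu(\lambda,D)$ be the distribution of this sum when the $a_n$ are independent and uniform on $D$. For a measure $\mu$ on $\C$ put
\[
\widehat\mu(\xi)=\int e^{-2\pi\ri\langle z,\xi\rangle}\,d\mu(z),\qquad I(\mu)=\iint\frac{d\mu(z)\,d\mu(w)}{|z-w|}.
\]
The Fourier transform of the projected measure $\pi_\omega\mu$ is $y\mapsto\widehat\mu(yω)$.

The first lemma says that the projections of $\mu(\lambda,D)$ are nearly in $L^2$ in every direction. The result and the submultiplicative inequality behind it come from the method of Nazarov, Peres and Shmerkin \cite{NPS}, see \cite[Section 4]{Sh15}. No subadditive ergodic theorem is needed here. We use only Weyl's theorem: if $\zeta\in\T$ is not a root of unity and $g$ is continuous on $\T$, then $\frac1N\sum_{n<N}g(\zeta^n\omega)$ tends to the mean of $g$, uniformly in $\omega$.

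\begin{lemma}\label{growth}
Let $\mu=\mu(\lambda,D)$, where $\arg\lambda\notin\pi\mathbb{Q}$ and $I(\mu)<\infty$. For each $\epsilon>0$ there is a constant $C$ such that
\[
\int_{-R}^R|\widehat\mu(y\omega)|^2\,dy\le CR^\epsilon\quad\text{for all }R\ge1\text{ and }\omega\in\T.
\]
\end{lemma}

\begin{proof}
By scaling $D$ we may assume that $|K(\lambda,D)|\le1$. Let $Z=\sum_n\lambda^n(a_n-a_n')$ be the difference of two independent samples from $\mu$, so that $|Z|\le1$. The function $\psi(x)=\max(0,1-|x|)$ has Fourier transform $\widehat\psi(y)=(\sin\pi y/\pi y)^2\ge0$, and Fourier inversion gives, for $\rho>0$ and $x\in\R$,
\begin{equation}\label{fejer}
\frac1\rho\,\E\,\psi\Big(\frac{\pi_\omega Z-x}{\rho}\Big)=\int\widehat\psi(\rho y)\,|\widehat\mu(y\omega)|^2e^{-2\pi\ri xy}\,dy.
\end{equation}
The right-hand side shows that this quantity is largest at $x=0$. Call that value $J_\rho(\omega)$. It is continuous in $\omega$, and $J_1\le1$. For $z\ne0$, the proportion of $\omega\in\T$ with $|\pi_\omega z|\le\rho$ is at most $\rho/|z|$. Hence the mean of $J_\rho$ over $\T$ is at most $\E|Z|^{-1}=I(\mu)$, whatever the value of $\rho$.

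Choose $q\ge1$ so that $\delta=r^q$ satisfies $\delta^{-\epsilon}\ge17I(\mu)$, and put $\zeta=(\overline\lambda/r)^q$. Separating the first $q$ terms of the series gives $Z=U+\lambda^qZ'$, where $Z'$ is a copy of $Z$ independent of $U$. Thus
\[
\pi_\omega Z=\pi_\omega U+\delta\,\pi_{\zeta\omega}Z'.
\]
Let $\rho\le1$. Then $\psi(\pi_\omega Z/(\delta\rho))$ vanishes unless $|\pi_\omega U|\le2\delta$, and its conditional expectation given $U$ is at most $\rho J_\rho(\zeta\omega)$, by the maximality at $x=0$. Moreover, $|\pi_\omega U|\le2\delta$ implies $|\pi_\omega Z|\le3\delta$ and so $\psi(\pi_\omega Z/(4\delta))\ge\frac14$. Therefore
\[
J_{\delta\rho}(\omega)\le\delta^{-1}\,\P\big(|\pi_\omega U|\le2\delta\big)\,J_\rho(\zeta\omega)\le16\,J_{4\delta}(\omega)\,J_\rho(\zeta\omega).
\]
Iterate this, and then apply the arithmetic--geometric mean inequality and Weyl's theorem. For all large $N$, uniformly in $\omega$,
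\[
J_{\delta^N}(\omega)\le\prod_{n=0}^{N-1}16J_{4\delta}(\zeta^n\omega)\le\Big(\frac{16}{N}\sum_{n=0}^{N-1}J_{4\delta}(\zeta^n\omega)\Big)^N\le\big(17I(\mu)\big)^N\le\delta^{-\epsilon N}.
\]
Since $\widehat\psi\ge\frac13$ on $[-\frac12,\frac12]$, \eqref{fejer} now bounds the integral in the lemma by $3\delta^{-\epsilon N}$ when $R=\frac12\delta^{-N}$. The general case follows by monotonicity in $R$.
\end{proof}

The second lemma gives Fourier decay on average over any set of directions of positive dimension. It is a form of the Erd\H{o}s--Kahane argument \cite{Erd,Kah}; compare \cite[Section 3]{SS} and \cite[Section 2]{MS}. Taking a high moment replaces the usual count of exceptional indices by a single Gaussian sum.

\begin{lemma}\label{decay}
Let $\mu=\mu(\lambda,D)$, where $D$ is not contained in a line, and put
\[
h_N(\omega)=\max\big\{|\widehat\mu(y\omega)|^2:r^{1-N}\le y\le r^{-N}\big\}\qquad(N\ge1).
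\]
Given $\alpha,c>0$ there are $C,\eta>0$ such that $\int h_N\,d\sigma\le Cr^{\eta N}$ for all $N$ and every $\alpha$-Frostman measure $\sigma$ on $\T$ with constant $c$.
\end{lemma}

\begin{proof}
By independence, $\widehat\mu(\xi)=\prod_{n\ge0}\phi(\overline\lambda^n\xi)$, where $\phi(\xi)$ is the average of $e^{-2\pi\ri\langle a,\xi\rangle}$ over $a\in D$. Take $u,v\in D-D$ linearly independent over $\R$, and let $\Gamma$ be the lattice $\{\xi:\langle u,\xi\rangle,\langle v,\xi\rangle\in\mathbb{Z}\}$. Keeping only the terms with $a-a'\in\{u,v\}$, we see that for some $c_1>0$
\[
1-|\phi(\xi)|^2=\frac{2}{(\#D)^2}\sum_{a,a'\in D}\sin^2\big(\pi\langle a-a',\xi\rangle\big)\ge c_1\,\mathrm{dist}(\xi,\Gamma)^2.
\]

Let $|\xi|\le r^{-N}$. For $0\le n\le N$ let $\gamma_n$ be a point of $\Gamma$ nearest to $\overline\lambda^n\xi$, at distance $d_n$ say. Then $|\gamma_N|\le2$ and $|\gamma_n-\gamma_{n+1}/\overline\lambda|\le d_n+d_{n+1}/r$. So, with $c_2=c_1r^2/4$,
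\begin{equation}\label{weight}
|\widehat\mu(\xi)|^2\le\exp\Big(-c_1\sum_{n=0}^Nd_n^2\Big)\le\prod_{n=0}^{N-1}\exp\big(-c_2|\gamma_n-\gamma_{n+1}/\overline\lambda|^2\big).
\end{equation}

The point $\gamma_0$ almost determines the direction of $\xi$. Indeed, let $d=\max_z\mathrm{dist}(z,\Gamma)$, and let $T(\gamma_0)$ be the closed set of $\omega\in\T$ such that $|y\omega-\gamma_0|\le d$ for some $y\in[r^{1-N},r^{-N}]$. The inequality $|y\omega-y'\omega'|^2\ge yy'|\omega-\omega'|^2$ shows that $|T(\gamma_0)|\le2dr^{N-1}$. By \eqref{weight}, for every $p\ge1$,
\[
h_N(\omega)^p\le\sum_{\substack{\gamma_0,\ldots,\gamma_N\in\Gamma\\|\gamma_N|\le2}}\mathbf 1_{T(\gamma_0)}(\omega)\prod_{n=0}^{N-1}\exp\big(-pc_2|\gamma_n-\gamma_{n+1}/\overline\lambda|^2\big).
\]
Integrate, using $\sigma(T(\gamma_0))\le c(2dr^{N-1})^\alpha$, and then sum over $\gamma_0,\gamma_1,\ldots,\gamma_N$ in that order. This gives
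\[
\int h_N^p\,d\sigma\le C_1r^{\alpha N}\Theta_p^N,\qquad\text{where }\ \Theta_p=\sup_{z\in\C}\sum_{\gamma\in\Gamma}e^{-pc_2|\gamma-z|^2}<\infty
\]
and $C_1$ depends only on $\lambda,D,\alpha,c$. If $2\ell$ is the least distance between points of $\Gamma$, then at most one $\gamma$ has $|\gamma-z|<\ell$, so $\Theta_p\le1+e^{-(p-1)c_2\ell^2}\Theta_1$. We may therefore fix $p$ with $\Theta_p\le r^{-\alpha/2}$, and H\"older's inequality gives the result with $\eta=\alpha/(2p)$.
\end{proof}

The decay in Lemma \ref{decay} outweighs the growth in Lemma \ref{growth}. As in Kaufman's method \cite{Kau}, we control the exceptional directions by integrating against Frostman measures.

\begin{theorem}\label{proj}
Let $A=K(\lambda,D_1)+K(\lambda,D_2)$, where $\arg\lambda\notin\pi\mathbb{Q}$, $I(\mu(\lambda,D_1))<\infty$ and $D_2$ is not contained in a line. Given $\alpha,c>0$ there is $M<\infty$ such that
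\begin{equation}\label{mean}
\int\frac{d\sigma(\omega)}{\Leb(\pi_\omega A)}\le M
\end{equation}
for every $\alpha$-Frostman measure $\sigma$ on $\T$ with constant $c$. In particular,
\[
\dim_H\{\omega\in\T:\Leb(\pi_\omega A)=0\}=0.
\]
\end{theorem}

\begin{proof}
Let $\mu_i=\mu(\lambda,D_i)$ and $G(\omega)=\int|\widehat{\mu_1}(y\omega)|^2|\widehat{\mu_2}(y\omega)|^2\,dy$. Apply Lemma \ref{decay} to $\mu_2$, and then Lemma \ref{growth} to $\mu_1$ with $\epsilon=\eta/2$. Splitting the even integrand into the ranges $|y|\le1$ and $r^{1-N}\le|y|\le r^{-N}$, we obtain
\[
\int G\,d\sigma\le2+\sum_{N=1}^\infty Cr^{-\eta N/2}\int h_N\,d\sigma\le2+C'\sum_{N=1}^\infty r^{\eta N/2}=:M.
\]
If $G(\omega)<\infty$ then, by Plancherel's theorem, $\pi_\omega(\mu_1*\mu_2)$ has a density $g$ with $\int g^2=G(\omega)$. This density is carried by $\pi_\omega A$, so $1=(\int g)^2\le\Leb(\pi_\omega A)\,G(\omega)$, and \eqref{mean} follows. Thus the Borel set $\{\omega:\Leb(\pi_\omega A)=0\}$ carries no $\alpha$-Frostman measure for any $\alpha>0$, and it has dimension $0$ by Frostman's lemma.
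\end{proof}

\section{Sections of self-similar sets}\label{sec4}

We begin with homogeneous systems, where the sumset structure comes from sorting the digits by their places modulo a large integer.

\begin{theorem}\label{homog}
Let $K_0=K(\lambda,D)$ satisfy SSC, with $\arg\lambda\notin\pi\mathbb{Q}$. Put $r=|\lambda|$ and $s_0=\log\#D/\log(1/r)$, and suppose that $0<t<s_0-1$. Then there is a set $A$ of the form in Theorem \ref{proj} such that
\[
\Leb\big(W_t(K_0,\omega)\big)\ge\Leb(\pi_\omega A)\quad\text{for all }\omega\in\T.
\]
\end{theorem}

\begin{proof}
By SSC there is $\kappa>0$ such that, for digit sequences which first differ at place $n$,
\begin{equation}\label{sep}
\Big|\sum_i\lambda^ia_i-\sum_i\lambda^ia_i'\Big|\ge\kappa r^n.
\end{equation}
The same holds for sums restricted to any set of places, as we may fill the other places with a fixed digit.

Since $s_0>1+t$, for large $k$ we can partition $\{0,\ldots,k-1\}$ into sets $P_1$, $P_2=\{0,1\}$ and $P_3$ so that the numbers $s_j=s_0\#P_j/k$ satisfy $s_1>1$ and $s_3>t$. For $j=1,2,3$ put
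\[
D_j=\Big\{\sum_{n\in P_j}\lambda^na_n:a_n\in D\Big\},\qquad K_j=K(\lambda^k,D_j),\qquad\mu_j=\mu(\lambda^k,D_j).
\]
Thus $K_j$ consists of the sums $\sum\lambda^na_n$ over the places $n$ whose residue modulo $k$ lies in $P_j$, and $K_0=K_1+K_2+K_3$. By \eqref{sep}, different choices of digits give different points of $D_j$, so under $\mu_j$ these $a_n$ are independent and uniform on $D$. Also by \eqref{sep}, the points of $K_j$ in a set of diameter at most $\kappa r^{kN}$ share their digits at all places below $kN$. Such a set has $\mu_j$-measure at most $(\#D)^{-N\#P_j}=(r^{kN})^{s_j}$. Hence $\mu_j$ is $s_j$-Frostman.

Let $A=K_1+K_2$ and $B=K_3$. We have $\arg\lambda^k\notin\pi\mathbb{Q}$, and $I(\mu_1)<\infty$ because $s_1>1$. The set $D_2=D+\lambda D$ is not contained in a line, because $\#D\ge2$ and $\lambda\notin\R$. So $A$ is of the form in Theorem \ref{proj}. Next, $B$ carries the measure $\mu_3$, which is $t$-Frostman because $s_3>t$. Finally, if two pairs $(a,b),(a',b')\in A\times B$ come from digit sequences that first differ at place $n$, then by \eqref{sep}
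\[
|b-b'|\le\frac{|D|\,r^n}{1-r}\le\frac{|D|}{\kappa(1-r)}\,\big|(a+b)-(a'+b')\big|.
\]
So $a+b\mapsto b$ is well defined and Lipschitz, and Proposition \ref{sumset} applies.
\end{proof}

The passage to a general IFS uses an approximation due to Peres and Shmerkin \cite[Proposition 6]{PS}. We include a proof, a condensed form of the one in \cite[Section 4]{Sh15}.

\begin{proposition}\label{subsystem}
Let $K$ be the attractor of an IFS \eqref{ifs} with dense rotations, and let $0<u<\dim_HK$. Then there are $\lambda$ and $D$ such that $\arg\lambda\notin\pi\mathbb{Q}$, $\log\#D/\log(1/|\lambda|)>u$, and the sets $\lambda K+a$, $a\in D$, are disjoint subsets of $K$. In particular, $K(\lambda,D)$ is a subset of $K$ and satisfies SSC.
\end{proposition}

\begin{proof}
Fix $u<v<\dim_HK$. Since upper box dimension dominates Hausdorff dimension, there are arbitrarily small $\rho$ for which $K$ contains at least $\rho^{-v}$ points at mutual distances greater than $2\rho$. For each of these points choose a composition $f$ of maps of $\mathcal I$ such that $f(K)$ contains the point and $\rho\min_i|\lambda_i|<|f(K)|\le\rho$. The sets $f(K)$ are disjoint.

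Each $f$ has $O(\log(1/\rho))$ factors, and its multiplier depends only on how often each $f_i$ occurs. So there are $O(\log^m(1/\rho))$ possible multipliers, and we keep only those $f$ that have the most frequent one. If its argument lies in $\pi\mathbb{Q}$, replace each $f$ by $f\circ f_i$, for a fixed $i$ with $\arg\lambda_i\notin\pi\mathbb{Q}$; the images of $K$ remain disjoint. The resulting maps have the form $z\mapsto\lambda z+a$, $a\in D$, where $\arg\lambda\notin\pi\mathbb{Q}$,
\[
\log(1/|\lambda|)=\log(1/\rho)+O(1)\quad\text{and}\quad\log\#D\ge v\log(1/\rho)-O(\log\log(1/\rho)).
\]
Now take $\rho$ small enough.
\end{proof}

We can now deduce \cite[Theorem 4.8]{FJ}, with no separation hypothesis.

\begin{theorem}\label{main}
Let $K$ be the attractor of an IFS \eqref{ifs} with dense rotations, and suppose that $s=\dim_HK>1$. There is a set $E\subset\T$ with $\dim_HE=0$ such that, for all $\omega\in\T\setminus E$ and all $\epsilon\in(0,s-1)$,
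\[
\Leb\big\{x\in\pi_\omega K:\dim_H(K\cap\pi_\omega^{-1}x)\ge s-1-\epsilon\big\}>0.
\]
\end{theorem}

\begin{proof}
For each rational $t\in(0,s-1)$, apply Proposition \ref{subsystem} with $u=1+t$, and then Theorem \ref{homog}. This yields a set $A_t$ of the form in Theorem \ref{proj} with
\begin{equation}\label{At}
\Leb\big(W_t(K,\omega)\big)\ge\Leb(\pi_\omega A_t)\quad\text{for all }\omega\in\T.
\end{equation}
Let $E=\bigcup_t\{\omega:\Leb(\pi_\omega A_t)=0\}$. By Theorem \ref{proj} this is a countable union of sets of dimension $0$. Given $\omega\notin E$ and $\epsilon$, use \eqref{At} with a rational $t\in(s-1-\epsilon,s-1)$.
\end{proof}

The bound \eqref{mean} is unchanged when $\sigma$ is rotated, and this allows us to dispense with $\epsilon$. Self-similarity is used in a related way in \cite{Ra20,JS1}, to show that projected measures are equivalent to Lebesgue measure on their supports.

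\begin{theorem}\label{sharp}
Under the hypotheses of Theorem \ref{main}, for all $\omega$ outside a set of Hausdorff dimension $0$,
\[
\Leb\big\{x\in\pi_\omega K:\dim_H(K\cap\pi_\omega^{-1}x)=s-1\big\}>0.
\]
\end{theorem}

\begin{proof}
Fix $K_0=K(\lambda,D)$ given by Proposition \ref{subsystem} with $u=1$, and put $r=|\lambda|$ and $\zeta=\overline\lambda/r$. By Theorems \ref{homog} and \ref{proj}, $\Leb(\pi_\omega K_0)>0$ outside a set $E_0$ of dimension $0$. For rational $t\in(0,s-1)$ take $A_t$ as in \eqref{At}, and define the Borel set
\[
E_t=\big\{\omega:\Leb(\pi_{\zeta^n\omega}A_t)\to0\text{ as }n\to\infty\big\}.
\]
If $\sigma$ is $\alpha$-Frostman on $\T$ with $\alpha>0$, then so are its rotations, with the same constant. By \eqref{mean} and Fatou's lemma, $\int\liminf_n\Leb(\pi_{\zeta^n\omega}A_t)^{-1}\,d\sigma(\omega)<\infty$, so $\sigma(E_t)=0$. Hence $\dim_HE_t=0$.

Let $\omega\notin E_0\cup\bigcup_tE_t$ and $x\in\pi_\omega K_0$. For each $n$ there is a set $\lambda^nK+b\subset K$ whose projection contains $x$. Then $W_t(K,\omega)$ contains
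\[
W_t(\lambda^nK+b,\omega)=r^nW_t(K,\zeta^n\omega)+\pi_\omega b,
\]
which lies within distance $r^n|K|$ of $x$ and, by \eqref{At}, has measure at least $r^n\Leb(\pi_{\zeta^n\omega}A_t)$. As $\omega\notin E_t$, the set $W_t(K,\omega)$ has positive upper density at every $x\in\pi_\omega K_0$. By Lebesgue's density theorem it contains almost all of $\pi_\omega K_0$. Intersecting over rational $t$ and using \eqref{upper}, we conclude that $\dim_H(K\cap\pi_\omega^{-1}x)=s-1$ for almost all $x\in\pi_\omega K_0$.
\end{proof}

\section{Further remarks}

\noindent 1. The set $A$ in the proof of Theorem \ref{homog} is itself self-similar, of dimension greater than $1$. A reader willing to quote \cite[Theorem C]{SS}, that every such set has projections of positive length outside a set of directions of dimension $0$, may omit the estimates of Section \ref{sec3} in proving Theorem \ref{main}. In this sense the theorem on sections is an elementary consequence of the theorem on projections.
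\medskip

\noindent 2. We do not know whether the exceptional directions in Theorems \ref{main} and \ref{sharp} can be removed. The $L^2$ argument of Theorem \ref{proj} cannot do this by itself. Rapaport \cite{Ra17} constructed a homogeneous self-similar measure with SSC, dense rotations and dimension greater than $1$ whose projections are singular for a dense $G_\delta$ set of directions.
\medskip

\noindent 3. The paper \cite{FJ} also contains separate results on the lower box dimension of sections under a convexity hypothesis on the projections, and on sections of Mandelbrot percolation. These are not considered here.

\end{document}
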